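\documentclass[twoside]{article}
\usepackage{amsmath,amssymb,amsfonts}

\def\ZZ{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\Var{\mathrm{Var}}
\def\qedbox{\hfill\mbox{\fbox{\rule{0mm}{0.0mm}}}\vspace{2ex}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{An elementary proof of the sharp uniform bound for sums of Bernoulli trials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baillon, Cominetti and Vaisman showed that a sum $S_n$ of independent Bernoulli
trials with standard deviation $\sigma_n$ satisfies
$\sigma_n\,\PP(S_n\!=\!j)\leq\eta$, with best constant $\eta\sim 0.4688$.
We derive this from the inequality $2ab\leq a^2+b^2$ and the Poisson limit of the
Binomial law, with no transforms or integrals. Dividing the trials at random into
two groups produces a new Bernoulli sum with the same variance and a modal
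probability at least as large. Repeating this step leads to a difference of two
Poisson variables, which gives the bound and its sharpness at once.
\end{abstract}

\vspace{2ex}
{\small\noindent{\bf Running title:} An elementary proof of the bound for sums of Bernoullis}

\section{Introduction}
Consider independent Bernoulli trials $X_1,\ldots,X_n$ with success probabilities
$p_1,\ldots,p_n$. Their sum $S_n$ has variance
$\sigma_n^2=\sum_{i=1}^np_i(1\!-\!p_i)$, and none of its values can be very likely
when this variance is large. The sharp form of this fact, due to Baillon,
Cominetti and Vaisman \cite{bcv}, is
\begin{equation}\label{bound}
\sigma_n\,\PP(S_n\!=\!j)\leq\eta,
\end{equation}
where, for independent Poisson variables $N_\lambda,N'_\lambda$ of mean $\lambda$,
\begin{equation}\label{eta}
\eta=\max_{\lambda>0}\sqrt{2\lambda}\;\PP(N_\lambda\!=\!N'_\lambda)\sim 0.4688.
\end{equation}
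The purpose of this note is to give a simpler proof of their theorem.

Bounds of this order go back to the Kolmogorov-Rogozin inequality \cite{rog}; for
Bernoulli sums see also Barbour and Jensen \cite{bj}. The proof in \cite{bcv},
which is the simplest one we know of, is already short. It writes
$\PP(S_n\!=\!j)$ as a contour integral, computes the modulus of the integrand,
majorizes it by an exponential, and identifies the result through the integral
representation of the Bessel function $I_0$. A separate construction, based on the
Poisson limit of the Binomial law, then shows that the constant is optimal.
Fourier inversion also underlies the related estimates in \cite{mr,mmr}.

We keep the Poisson limit and replace all the analytic steps by one use of
$2ab\leq a^2+b^2$. This inequality shows that the modal probability does not
decrease when every trial is traded for two opposite trials of half the variance.
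After many such trades we are close to a shift of $N_\lambda-N'_\lambda$. Thus one
monotone sequence provides both the upper bound and the examples that approach it,
and the constant appears directly in the form (\ref{eta}).

The ingredients have precedents, the closest being the balancing lemma of
Ju\v{s}kevi\v{c}ius and Kurauskas \cite[Lemma 1]{jk}. They cut a sum into two halves
and apply $2ab\leq a^2+b^2$ exactly as in (\ref{split}) below. Their halves are
deterministic, and the variance of the sum need not be preserved. We choose the
cut at random, which preserves it. The variables $\epsilon_i(X_i-X_i')$ that arise
in this way were used by Tao and Vu \cite[\S4]{tv} to bound small ball
probabilities by Fourier methods. Writing a symmetric three-point variable as a
difference of two Bernoullis is standard, see \cite[\S2]{mr}. Finally, Cominetti,
Soto and Vaisman \cite{csv} reach a Poisson law by repeatedly doubling the number
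of trials, in their case with the mean fixed and for expectations of convex
functions. To our knowledge these ideas have not been combined before to prove
(\ref{bound}). No result from these papers is assumed here.

The bound and its sharpness are proved in \S\ref{sharp}. For completeness,
\S\ref{value} checks that the maximum in (\ref{eta}) is attained and has the stated
value, two facts that \cite{bcv} reports without proof.

\section{The sharp bound by random splitting}\label{sharp}

\begin{theorem}[\cite{bcv}]\label{T}
Every sum $S_n$ of independent Bernoulli trials satisfies
$\sigma_n\,\PP(S_n\!=\!j)\leq\eta$ for all $j\in\ZZ$, with $\eta$ given by
{\em (\ref{eta})}, and no smaller constant has this property. Moreover
$\eta=\max_{x\geq 0}\sqrt{x}\,e^{-x}I_0(x)\sim 0.4688$, where
$I_0(x)=\sum_{k=0}^\infty\bigl(\frac{x^k}{2^kk!}\bigr)^2$.
\end{theorem}

Throughout, a prime denotes an independent copy. The proof rests on the following
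comparison.

\begin{lemma}\label{L}
Let $S=X_1+\cdots+X_n$ and $U=Y_1+\cdots+Y_n$ be sums of independent Bernoullis
with $\Var(Y_i)=\frac12\Var(X_i)$ for each $i$. Then
$\PP(S\!=\!j)\leq\PP(U\!=\!U')$ for all $j\in\ZZ$.
\end{lemma}

\noindent{\em Proof.}~For $A\subseteq\{1,\ldots,n\}$ put $S_A=\sum_{i\in A}X_i$ and
$c(A)=\sum_k\PP(S_A\!=\!k)^2=\PP(S_A\!=\!S_A')$. Since
$ab\leq\frac12a^2+\frac12b^2$, we have
\begin{equation}\label{split}
\PP(S\!=\!j)=\sum_k\PP(S_A\!=\!k)\,\PP(S_{A^c}\!=\!j\!-\!k)
\leq\tfrac12c(A)+\tfrac12c(A^c).
\end{equation}
Now take $A=\{i:\epsilon_i=1\}$, where the $\epsilon_i\in\{0,1\}$ are fair coins,
independent of each other and of the trials. As $A$ and $A^c$ have the same law,
averaging (\ref{split}) gives
\[
\PP(S\!=\!j)\leq\EE[c(A)]=\PP\Bigl(\sum_{i=1}^n\epsilon_i(X_i-X_i')=0\Bigr).
\]
The variable $\epsilon_i(X_i-X_i')$ takes each of the values $\pm1$ with
probability $\frac12p_i(1\!-\!p_i)=\Var(Y_i)$, and is $0$ otherwise. This is also
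the law of $Y_i-Y_i'$, so the last sum is distributed as $U-U'$.
\qedbox

\noindent{\em Proof of Theorem \ref{T}.}~Set $v_i=p_i(1\!-\!p_i)$ and
$\lambda=\sigma_n^2/2$. We may assume $\lambda>0$. For $m=1,2,4,8,\ldots$ let $U_m$
be a sum of $n$ independent Binomials $B(m,q_{i,m})$, where
$q_{i,m}\in[0,\frac12]$ solves $q(1\!-\!q)=v_i/(2m)$. Then
\[
T_m=U_m+(mn-U_m')
\]
is again a sum of independent Bernoullis, with $2m$ trials of variance $v_i/(2m)$
for each $i$. In particular $\Var(T_m)=\sigma_n^2$ and
$\PP(T_m\!=\!mn)=\PP(U_m\!=\!U_m')$.

Lemma \ref{L} applies to the pair $(S_n,U_1)$ and to each pair $(T_m,U_{2m})$, so
that
\begin{equation}\label{chain}
\PP(S_n\!=\!j)\leq\PP(U_1\!=\!U_1')\leq\PP(U_2\!=\!U_2')\leq\PP(U_4\!=\!U_4')\leq\cdots
\end{equation}
As $m\to\infty$ we have $q_{i,m}\to0$, hence $mq_{i,m}\to v_i/2$, and the $i$-th
Binomial converges in law to a Poisson variable of mean $v_i/2$. Therefore the
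integer variable $U_m-U_m'$ converges in law to $N_\lambda-N_\lambda'$, and the
sequence (\ref{chain}) tends to $\PP(N_\lambda\!=\!N_\lambda')$. It follows that
\[
\sigma_n\,\PP(S_n\!=\!j)\leq\lim_{m\to\infty}\sigma_n\,\PP(T_m\!=\!mn)
=\sqrt{2\lambda}\;\PP(N_\lambda\!=\!N_\lambda')\leq\eta.
\]
This line also proves sharpness, because each $T_m$ is a Bernoulli sum with standard
deviation $\sigma_n$, and $\lambda=\sigma_n^2/2$ can be any positive number. The
second expression for $\eta$ comes from
$\PP(N_\lambda\!=\!N_\lambda')=\sum_k(e^{-\lambda}\lambda^k/k!)^2=e^{-2\lambda}I_0(2\lambda)$
with $x=2\lambda$.
\qedbox

\noindent{\sc Remark 1.} The argument gives the exact bound at each fixed variance,
which is also implicit in \cite{bcv}: the supremum of $\PP(S_n\!=\!j)$ over all $n$,
$j$ and $p_i$ with $\sigma_n^2=2\lambda$ is $\PP(N_\lambda\!=\!N_\lambda')$.

\vspace{2ex}
\noindent{\sc Remark 2.} A fixed cut $A$ may be unable to divide the variance
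evenly, as when $n=1$, whereas the random cut assigns half of each $v_i$ to each
side on average. For readers who prefer characteristic functions, this averaging
is the counterpart of the familiar estimate
$|\phi_i|\leq\frac12(1+|\phi_i|^2)$, where $\phi_i(\theta)=\EE(e^{\mathrm{i}\theta X_i})$.

\subsection{The value of the constant}\label{value}
It remains to locate the maximum of the explicit function
$F(x)=\sqrt{x}\,e^{-x}I_0(x)$. This is a calculus exercise, independent of how the
bound is proved.

Termwise differentiation gives $xI_0''+I_0'=xI_0$, from which
$F''+2F'=-F/(4x^2)$. Hence $e^{2x}F'(x)$ is strictly decreasing on $(0,\infty)$.
Also
\[
F'(x)=\frac{e^{-x}}{2\sqrt{x}}\sum_{k=0}^\infty(4k+1-2x)\Bigl(\frac{x^k}{2^kk!}\Bigr)^2.
\]
For $0<x\leq0.8$ the terms with $k\geq4$ are positive. They contribute less than
$10^{-4}$ to this sum, and less than $2\cdot10^{-6}$ to $I_0(x)$. Evaluating the
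first four terms yields
\[
0<F'(0.78)<0.002,\qquad F'(0.8)<0,\qquad 0.46881<F(0.78)<0.46882.
\]
Thus $F'$ changes sign exactly once, at a point $x_0\in(0.78,0.8)$, where $F$
attains its global maximum. On $[0.78,x_0]$ we have $0\leq F'\leq F'(0.78)$, and so
\[
0.46881<\eta=F(x_0)<0.46882+0.02\cdot0.002=0.46886.
\]

\vspace{1ex}
\noindent{\sc Remark 3.} The statement in \cite{bcv} also recalls the classical
formula $I_0(x)=\frac1\pi\int_0^\pi e^{x\cos\theta}d\theta$, which we have not
needed. It follows by expanding the exponential, since the average of
$\cos^r\theta$ over $[0,\pi]$ is $4^{-k}\binom{2k}{k}$ for $r=2k$ and $0$ for odd $r$.

\end{document}
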